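# Continuous selection of extreme points

Claude

*Autonomous unpublished manuscript*

*Let $(K_x)$ be a continuous family of compact convex sets, indexed by a paracompact space $X$. When can an extreme point of $K_x$ be chosen continuously? We show that this is possible if every face of every $K_x$, other than a point, has dimension greater than $\dim X$ (Theorem 4). The result is sharp for each individual space $X$: the selection property for faces of dimension at least $n$ is equivalent to $\dim X<n$, and the selection property for infinite-dimensional faces is equivalent to property C (Theorem 7). For compact $X$ we obtain a Krein–Milman theorem for continuous selections (Corollary 5).*

*A continuous bang-bang principle follows. Let $Q$ be a metrizable compact convex set whose only finite-dimensional faces are points, and let $T$ be a continuous linear map into $\mathbf R^m$. Wherever $T|_Q$ is open, and in particular over the relative interior of $T(Q)$, it has continuous sections with values in the extreme points (Theorem 9). All the fibers there can be deformed into their extreme points simultaneously (Theorem 12).*

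*If such a set $Q$ has more than one point, its extreme points form a copy of $\ell^2$, placed in $Q$ as the pseudo-interior is placed in the Hilbert cube (Theorem 14). Special cases include a continuous Lyapunov theorem for von Neumann algebras (Corollary 15), and the fact that the unitary group of any $\mathrm{II}_1$ factor with separable predual is homeomorphic to $\ell^2$ in the strong topology (Corollary 16).*

Keywords: extreme point, continuous selection, facial dimension, C-space, Lyapunov theorem, Hilbert cube

2020 Mathematics Subject Classification: 46A55, 54C65, 52A07, 54F45, 57N20, 46L10

## 1. Introduction

The study of locally nonconical (LNC) convex sets by Akemann, Shell and Weaver [2] grew out of the problem of choosing bang-bang controls continuously. Abstractly, one has a compact convex set $Q$ and a linear map $T$ into $\mathbf R^m$, and one wants a continuous right inverse of $T|_Q$ whose values are extreme points. Theorem 6 of [2] provides one when $Q$ is LNC and has no faces of dimension $1,\dots,m$. But sets of controls are typically infinite-dimensional, and by Theorem 23 of [2] such compact sets are never LNC. We will see that the condition on faces supports a general theory without the LNC hypothesis.

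**Definition.** The *facial dimension* $\operatorname{fd}K$ of a compact convex set $K$ is the least dimension of a face of $K$ with more than one point. It is $\infty$ if no such face is finite-dimensional.

This notion comes from [1]. For $z\in K$ let
$$D_K(z)=\{v: z\pm\epsilon v\in K\text{ for some }\epsilon>0\}.$$
This is a linear subspace, and $K\cap(z+D_K(z))$ is the smallest face containing $z$. So $\operatorname{fd}K\ge n$ means that $\dim D_K(z)\ge n$ for every $z$ outside the set $\operatorname{ext}K$ of extreme points.

Suppose $K'=K\cap L^{-1}(C)$ is nonempty, where $L$ is a continuous linear map into $\mathbf R^m$ and $C$ is closed and convex. Then $D_{K'}(z)\supset D_K(z)\cap\ker L$. Hence if $\operatorname{fd}K>m$,
$$\operatorname{ext}K'=K'\cap\operatorname{ext}K\qquad\text{and}\qquad \operatorname{fd}K'\ge\operatorname{fd}K-m.\tag{1}$$
Together with the Krein–Milman theorem this gives $L(\operatorname{ext}K)=L(K)$, the abstract Lyapunov theorem of [1]. To make that theorem continuous we need a Krein–Milman theorem with parameters.

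Scalars are real and topological spaces are Hausdorff. A *continuous family* over $X$ assigns to each $x\in X$ a nonempty compact convex subset $K_x$ of a fixed Banach space $E$, continuously for the Hausdorff metric. An *extreme selection* is a map $s$ with $s(x)\in\operatorname{ext}K_x$ for all $x$.

**Definition.** Let $1\le n\le\infty$, and let $I_n$ be $\{1,\dots,n\}$, or $\mathbf N$ if $n=\infty$. A paracompact space $X$ has *property $C_n$* if for any open covers $\mathcal U_i$ ($i\in I_n$) there are families $\mathcal V_i$ of pairwise disjoint open sets such that $\mathcal V_i$ refines $\mathcal U_i$ and $\bigcup_i\mathcal V_i$ covers $X$.

For finite $n$, Ostrand's theorem shows that $C_n$ is equivalent to $\dim X<n$, where $\dim$ is covering dimension [10, Section 3.2]. Spaces with $C_\infty$ are called *C-spaces*. They include every metrizable space which is a countable union of finite-dimensional subspaces [10, Section 6.3]. Standard facts about paracompactness are in [9, Section 5.1].

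Our main result, Theorem 7, is that $X$ has property $C_n$ if and only if every continuous family over $X$ with facial dimension at least $n$ has a continuous extreme selection. For the disc bundle of a vector bundle, the positive half is the familiar existence of a nonvanishing section when the rank exceeds the dimension of the base. In general there is no bundle structure, and the sets $\operatorname{ext}K_x$ need not even be closed. We therefore select a linear functional instead of a point, and show that the functionals which fail to expose a point can be avoided.

Earlier results for general continuous families have weaker conclusions. Puchała [18] selects measures on the closure of the extreme points. Bressan [5] obtains extremal solutions of differential inclusions, where extremality is required almost everywhere, by maximizing a generic continuous functional. We borrow that dual point of view. Continuous Lyapunov theorems for vector measures were proved by Samet [19] and by Cellina, Colombo and Fonda [6]. Our two general position lemmas adapt arguments from [3, 21] and [11, 12, 20], and we prove both in the form needed here.

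## 2. Continuous extreme selections

For $\phi\in E^*$ let $K^\phi$ be the face of $K$ on which $\phi$ attains its maximum. We say that $\phi$ *exposes a point* of $K$ if $K^\phi$ is a singleton.

If $K_j\to K$ and $z_j\in K_j$, then a subsequence of $(z_j)$ converges to a point of $K$. If also $\phi_j\to\phi$ in norm and $z_j\in K_j^{\phi_j}$, the limit lies in $K^\phi$. Thus $\operatorname{diam}K^\phi$ is an upper semicontinuous function of $(K,\phi)$. Moreover, on the set of pairs for which $\phi$ exposes a point, that point depends continuously on the pair.

We will also need to cut down continuous families.

**Lemma 1.** *Let $(K_x)$ be a continuous family, and let $q:X\times E\to\mathbf R$ be continuous, and convex in the second variable. Suppose each $K_x$ contains a point $z$ with $q(x,z)<0$. Then the sets $K'_x=\{z\in K_x:q(x,z)\le0\}$ form a continuous family.*

*Proof.* By convexity, the points where $q(x,\cdot)<0$ are dense in $K'_x$. Each of them is approximated by points of $K'_{x'}$ as $x'\to x$. This gives lower semicontinuity.

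Let $O$ be an open set containing $K'_x$. Then $q>0$ on $N\times O'$ for some neighborhood $N$ of $x$ and some open set $O'$ containing the compact set $K_x\setminus O$. For $x'\in N$ near $x$ we have $K_{x'}\subset O\cup O'$, and so $K'_{x'}\subset O$. This gives upper semicontinuity. ∎

The next lemma is where facial dimension enters. Its Lipschitz estimate belongs to the theory of singular points of convex functions, due to Anderson and Klee [3] and Zajíček [21].

**Lemma 2.** *Let $K\subset E$ be compact and convex, and let $W\subset E^*$ be a subspace of finite dimension $d<\operatorname{fd}K$. Then for all $v$ outside a meager subset of $E^*$, every functional in $v+W$ exposes a point of $K$.*

*Proof.* Fix a countable set $\mathcal F\subset E^*$ which separates the points of the linear span of $K$. Given $P=(f_0,\dots,f_d)\in\mathcal F^{d+1}$, a rational point $a\in\mathbf R^{d+1}$ and a rational $r>0$, let
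$$S=\{\phi\in E^*: P(K^\phi)\text{ contains the closed euclidean ball of radius }r\text{ about }a\}.$$
Each of these countably many sets is closed, by compactness of $K$.

If $K^\phi$ is not a point then it has dimension at least $d+1$. In that case $P(K^\phi)$ has interior for some $P$, and $\phi$ lies in one of the sets $S$. So it suffices to show that each $S+W$ is meager. Since $W$ is $\sigma$-compact, $S+W$ is an $F_\sigma$, and we need only show that it has empty interior.

We may assume $S\ne\emptyset$, so that the $f_i$ are linearly independent. Write
$$V=W+\operatorname{span}\{f_i\}=\operatorname{span}\{f_i\}\oplus V'.$$
Suppose $\phi,\psi\in S$ and $\phi-\psi=\sum c_if_i+\chi$ with $c\neq0$ and $\chi\in V'$. Choose $z\in K^\phi$ with $Pz=a-rc/|c|$, and $z'\in K^\psi$ with $Pz'=a$. Then
$$0\le(\phi-\psi)(z-z')\le-r|c|+\|\chi\|\operatorname{diam}K.$$
Hence for any $v\in E^*$, the set $S\cap(v+V)$ is a translate of the graph of a Lipschitz function on a subset of $V'$. It follows that
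$$(S+W)\cap(v+V)=\big(S\cap(v+V)\big)+W$$
is a Lipschitz image of a subset of $V'\times W$. This product has dimension $\dim V-1$, so the image has Lebesgue measure zero in $v+V$. Thus $v$ is not interior to $S+W$. ∎

Call a closed set $Z\subset E^*$ *$n$-thin* if it has the following property. Whenever $\Delta$ is the convex hull of fewer than $n$ points (possibly none) and $\Delta\cap Z=\emptyset$, the set
$$\{v:\operatorname{conv}(\Delta\cup\{v\})\cap Z=\emptyset\}$$
is dense in $E^*$. The displayed set is always open. Thinness is preserved by translations and dilations.

If $\operatorname{fd}K\ge n$ and $\epsilon>0$, then
$$\{\phi:\operatorname{diam}K^\phi\ge\epsilon\}\ \text{ is $n$-thin.}\tag{2}$$
To see this, apply Lemma 2 with $W=\operatorname{span}\Delta$. Every point of $\operatorname{conv}(\Delta\cup\{v\})$ outside $\Delta$ is a positive multiple of a point of $v+W$.

For $Z\subset X\times E^*$ write $Z(x)=\{v:(x,v)\in Z\}$. The following is a version of the avoidance theorems of Uspenskij [20] and Gutev and Valov [11, 12], and the induction over covers is Uspenskij's.

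**Lemma 3.** *Let $X$ have property $C_n$. Let $Z_1,Z_2,\dots$ be closed subsets of $X\times E^*$ such that every $Z_k(x)$ is $n$-thin. Then there is a continuous $\psi:X\to E^*$ with $\|\psi(x)\|\le1$ and $\psi(x)\notin Z_k(x)$ for all $x$ and $k$.*

*Proof.* First consider a single set $Z$. We construct locally finite open covers $\mathcal U_i$ ($i\in I_n$), regarded as having disjoint index sets, and vectors $v_U$ of norm less than $1$ for $U\in\mathcal U_i$, with the following property.

$(*)$ If $U_1,\dots,U_r$ come from distinct covers and $x\in\overline{U}_1\cap\dots\cap\overline{U}_r$, then $\operatorname{conv}\{v_{U_1},\dots,v_{U_r}\}$ misses $Z(x)$.

Suppose the covers before $\mathcal U_i$ have been constructed, and fix $x$. Only finitely many of their members contain $x$ in their closures. Form all convex hulls $\Delta$ of the corresponding vectors, using at most one from each cover, and include the empty hull. Each $\Delta$ is the hull of fewer than $n$ points and misses $Z(x)$. By thinness there is $v_x$ of norm less than $1$ such that all the sets $\operatorname{conv}(\Delta\cup\{v_x\})$ miss $Z(x)$.

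These sets are compact, so they miss $Z(x')$ for all $x'$ in an open neighborhood $N_x$ of $x$. Shrink $N_x$ so that it meets the closure of a member of an earlier cover only if that closure contains $x$. Let $\mathcal U_i$ be a locally finite open cover whose closures refine $\{N_x\}$. For $U\in\mathcal U_i$ put $v_U=v_x$, where $x$ is chosen with $\overline U\subset N_x$. This preserves $(*)$.

Now take disjoint refinements $\mathcal V_i$ as in the definition of $C_n$, and let $O_i=\bigcup\mathcal V_i$. Assign to each member of $\mathcal V_i$ the vector $v_U$ of some $U\in\mathcal U_i$ containing it. This defines a locally constant function $v_i$ on $O_i$. Let $(\rho_i)$ be a locally finite partition of unity with $\operatorname{supp}\rho_i\subset O_i$. Then $\sum\rho_iv_i$ is continuous, has norm less than $1$ at each point, and avoids $Z$ by $(*)$.

For the general case put $\psi_0=0$ and $\epsilon_0=1/2$. Given continuous functions $\psi_{k-1}$ and $\epsilon_{k-1}>0$, apply the preceding argument to
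$$\{(x,v):\psi_{k-1}(x)+\epsilon_{k-1}(x)v\in Z_k(x)\}.$$
We obtain a continuous $\psi_k$ which avoids $Z_k$ and satisfies $\|\psi_k-\psi_{k-1}\|<\epsilon_{k-1}$ pointwise. Since $Z_k$ is closed, the distance from $\psi_k(x)$ to $Z_k(x)$ is locally bounded away from zero. So there is a continuous $\epsilon_k$ with $0<\epsilon_k\le\epsilon_{k-1}/2$ such that $2\epsilon_k(x)$ is less than this distance.

The $\psi_k$ converge uniformly to a map $\psi$ with $\|\psi-\psi_k\|\le2\epsilon_k$ for all $k\geq 0$. This map has the required properties. ∎

**Theorem 4.** *Let $1\le n\le\infty$, let $X$ be a paracompact space with property $C_n$, and let $(K_x)$ be a continuous family with $\operatorname{fd}K_x\ge n$ for all $x$. Then there is a continuous selection whose values are exposed points. Moreover, every continuous extreme selection over a closed set $A\subset X$ extends to a continuous extreme selection over $X$.*

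*Proof.* We prove the second assertion, and obtain the first along the way. By Michael's theorem [16], the given selection extends to a continuous map $g$ on $X$ with $g(x)\in K_x$. For $\delta>0$ define
$$G(x,\delta)=\{\phi\in E^*:\phi(z)<\phi(g(x))\text{ whenever }z\in K_x\text{ and }\|z-g(x)\|\ge\delta\}.$$
This set is convex and increases with $\delta$. If $\phi\in G(x,\delta)$ then $K_x^\phi$ lies within $\delta$ of $g(x)$. The subsequence argument at the start of this section shows that $\{(x,\delta,\phi):\phi\in G(x,\delta)\}$ is open.

The point $g(x)$ is extreme if and only if $G(x,\delta)\ne\emptyset$ for every $\delta>0$. Indeed, if $g(x)$ is extreme, Milman's theorem shows that it is not in the closed convex hull of $\{z\in K_x:\|z-g(x)\|\ge\delta\}$, and the Hahn–Banach theorem applies. If $g(x)\pm v\in K_x$ with $v\neq0$, then $G(x,\|v\|)$ is empty.

For $k\ge0$, the set $O_k=\{x:G(x,2^{-k})\ne\emptyset\}$ is therefore open and contains $A$. Choose continuous $u_k:X\to[0,1]$ equal to $0$ on $A$ and to $1$ off $O_k$. If $A=\emptyset$, take $u_k\equiv1$. Put
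$$\delta(x)=(1+\operatorname{diam}K_x)\sum_{k\ge0}2^{1-k}u_k(x).$$
This function is continuous and vanishes on $A$. If $\delta(x)=0$ then $x$ lies in every $O_k$, so $g(x)$ is extreme.

If $\delta(x)>0$, we claim that $G(x,\delta(x))\ne\emptyset$. This is clear if $x$ lies in every $O_k$. Otherwise let $k$ be least with $x\notin O_k$. If $k=0$ then $\delta(x)>\operatorname{diam}K_x$, and $G(x,\delta(x))=E^*$. If $k>0$ then $\delta(x)\ge2^{-(k-1)}$ and $x\in O_{k-1}$. This proves the claim.

The set $U=\{x:\delta(x)>0\}$ is an $F_\sigma$ in $X$, and hence is paracompact. Near each point of $U$, a fixed closed ball is contained in all the sets $G(x,\delta(x))$. Averaging the centers and radii with a partition of unity gives continuous maps $\phi_0:U\to E^*$ and $\rho:U\to(0,\infty)$ such that
$$\phi_0(x)+\rho(x)v\in G(x,\delta(x))\qquad(x\in U,\ \|v\|\le1).$$
For $k\geq 1$ define
$$Z_k=\{(x,v):\delta(x)\ge1/k\text{ and }\operatorname{diam}K_x^{\phi_0(x)+\rho(x)v}\ge1/k\}.$$
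These sets are closed in $X\times E^*$, and each $Z_k(x)$ is $n$-thin by (2). Let $\psi$ be given by Lemma 3.

For every $x\in U$, the functional $\phi_0(x)+\rho(x)\psi(x)$ exposes a point $s(x)$ of $K_x$. The map $s$ is continuous on $U$, and $\|s(x)-g(x)\|<\delta(x)$. Setting $s=g$ off $U$ therefore gives a continuous extreme selection which agrees with $g$ on $A$. When $A=\emptyset$ we have $U=X$, so all the values of $s$ are exposed. ∎

Taking $A$ to be a point, we see that every extreme point of every $K_x$ lies on a continuous extreme selection. There are in fact enough of these selections to recover all the others.

**Corollary 5.** *In Theorem 4, suppose $X$ is compact. Then every continuous selection is a uniform limit of convex combinations of continuous extreme selections.*

*Proof.* Let $g$ be a continuous selection and let $\epsilon>0$. By the Krein–Milman theorem, each $g(x)$ is at distance less than $\epsilon$ from the average of a finite list of extreme points of $K_x$. Extend these points to continuous extreme selections. By compactness we get an open cover $U_1,\dots,U_k$ and continuous extreme selections $s^j_1,\dots,s^j_N$ whose average is within $\epsilon$ of $g$ on $U_j$. Repeating terms makes $N$ independent of $j$.

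Choose continuous $u_j:X\to[0,1]$ which vanish off $U_j$ and satisfy $\max_j u_j=1$. For a large integer $M$ and $1\le l\le M$, put
$$F_{j,l}=\{x:u_j(x)\ge l/M,\text{ and }u_i(x)\le(l-1)/M\text{ for all }i<j\}.$$
For fixed $l$ these closed sets are disjoint, and $F_{j,l}\subset U_j$. By Theorem 4 there are continuous extreme selections $s_{p,l}$ which equal $s^j_p$ on $F_{j,l}$ for each $j$.

A point $x$ belongs to some $F_{j,l}$ unless one of the numbers $u_i(x)$ lies strictly between $(l-1)/M$ and $l/M$. This happens for at most $k$ values of $l$. So the average of all the $s_{p,l}$ is within $\epsilon+(k/M)\max_x\operatorname{diam}K_x$ of $g$. ∎

## 3. Counterexamples and the dimension of the base

We now construct a counterexample over every paracompact space which lacks property $C_n$. The first step encodes one open cover in a moving polygon.

**Lemma 6.** *Let $\mathcal U$ be an open cover of a paracompact space $X$. There are continuous families $B_x\subset A_x$ in the closed unit disc of $\mathbf R^2$ such that*

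*(a) no point of $B_x$ is an extreme point of $A_x$;*

*(b) for every continuous selection $f$ of $(A_x)$, the set $\{x:f(x)\notin B_x\}$ is the union of a disjoint family of open sets which refines $\mathcal U$.*

*Proof.* The cover $\mathcal U$ has an open refinement which is a countable union of discrete families. Let $V_k$ be the union of the $k$th family. In (b) it is enough to find disjoint open sets $O_k\subset V_k$ with the required union, since each $O_k$ can then be split along the $k$th family. Let $(\rho_k)$ be a locally finite partition of unity with $\rho_k=0$ off $V_k$.

Let $\Sigma_k$ be the set of nonzero points of the plane whose argument lies in $(1/(k+1),1/k)$ modulo $\pi/2$. Each $\Sigma_k$ consists of four open sectors, and these sets are pairwise disjoint. Let $R$ be the complement of their union, a closed cone. Let $S_k$ be a solid square inscribed in the unit circle with its vertices in $\Sigma_k$. Define
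$$A_x=\operatorname{conv}\bigcup_k\rho_k(x)S_k,\qquad B_x=\operatorname{conv}(A_x\cap R).$$

The $A_x$ form a continuous family of polygons with $0$ in their interiors. So for any $\epsilon\in(0,1)$ we have $(1-\epsilon)A_x\subset A_{x'}\subset(1+\epsilon)A_x$ for $x'$ near $x$. Since $R$ is a cone, the same inclusions hold for the sets $B_x$, and they too form a continuous family. No vertex of $A_x$ lies in $R$, which proves (a).

If $\rho_k(x)=0$ then $A_x$ has no vertex in $\Sigma_k$. The part of $A_x$ in the closure of any one sector of $\Sigma_k$ is then a triangle with all three vertices in $R$, so it is contained in $B_x$. Therefore the disjoint open sets
$$O_k=\{x:f(x)\in\Sigma_k\setminus B_x\}$$
satisfy $O_k\subset V_k$. Their union is $\{x:f(x)\notin B_x\}$. ∎

**Theorem 7.** *Let $X$ be paracompact and let $1\le n\le\infty$. The following are equivalent.*

*(i) $\dim X<n$ if $n$ is finite, or $X$ is a C-space if $n=\infty$.*

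*(ii) For every continuous family over $X$ with $\operatorname{fd}K_x\ge n$ for all $x$, every continuous extreme selection over a closed subset extends to one over $X$.*

*(iii) Every continuous family over $X$ of subsets of $\ell^2$ with $\operatorname{fd}K_x\ge n$ for all $x$ has a continuous extreme selection.*

*For finite $n$, one can replace $\ell^2$ by $\mathbf R^{2n}$ in (iii).*

*Proof.* (i) $\Rightarrow$ (ii) is Theorem 4, and (ii) $\Rightarrow$ (iii) is the case of the empty subset.

(iii) $\Rightarrow$ (i). Let $\mathcal U_i$ ($i\in I_n$) be open covers of $X$. Apply Lemma 6 to each, and scale the resulting sets $B^i_x\subset A^i_x$ to lie in the disc of radius $2^{-i}$. The products
$$A_x=\prod_iA^i_x,\qquad B_x=\prod_iB^i_x$$
are continuous families in the Hilbert space $\ell^2(I_n;\mathbf R^2)$, and $\|z\|^2\le1/3$ on $A_x$. We will round off $A_x$ so as to destroy its small faces while keeping the extreme points out of $B_x$.

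Let
$$C_x=\operatorname{conv}\big((A_x\times\{0\})\cup(B_x\times\{1\})\big)=\{(z,t):0\le t\le1,\ z\in(1-t)A_x+tB_x\},$$
and define
$$K_x=\{z:(z,t)\in C_x\text{ for some }t\ge\|z\|^2\}.$$
Lemma 1, applied to $(C_x)$ and the function $\|z\|^2-t$, shows that $(K_x)$ is a continuous family.

Fix $x$, and for $z\in A_x$ let $\tau(z)=\max\{t:(z,t)\in C_x\}$. This function is concave, so $\|z\|^2-\tau(z)$ is strictly convex. The set $K_x$ is where the latter function is nonpositive. Hence every point with $\|z\|^2=\tau(z)$ is extreme in $K_x$.

Suppose instead that $\|z\|^2<t'<t=\tau(z)$. Write $z=(1-t)a+tb$ with $a\in A_x$ and $b\in B_x$. By Lemma 6(a), for each $i\in I_n$ there is a nonzero vector $v_i$ in the $i$th coordinate plane with $b\pm v_i\in A_x$. For $0<\epsilon\le1$,
$$z\pm\epsilon(t-t')v_i=(1-t)a+(t-t')(b\pm\epsilon v_i)+t'b\ \in\ (1-t')A_x+t'B_x.$$
For small $\epsilon$ these two points have squared norm less than $t'$, so they lie in $K_x$. Thus $D_{K_x}(z)$ contains all the $v_i$, and has dimension at least $n$.

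We have shown that $\operatorname{fd}K_x\ge n$. Since $\tau=1$ on $B_x$, we have also shown that no point of $B_x$ is extreme in $K_x$.

By (iii) there is a continuous extreme selection $s=(s_i)$. For each $x$ we have $s(x)\notin B_x$, so $s_i(x)\notin B^i_x$ for some $i$. The sets $\{x:s_i(x)\notin B^i_x\}$ therefore cover $X$. By Lemma 6(b), the $i$th of them is the union of a disjoint open family refining $\mathcal U_i$. So $X$ has property $C_n$. ∎

## 4. Continuous sections of linear maps

In this section and the next, $Q$ is a nonempty metrizable compact convex subset of a locally convex space. Let $T$ be a continuous linear map from that space into $\mathbf R^m$. Countably many continuous functionals separate the points of $Q$, so when convenient we may assume that $Q$ is a norm compact subset of $\ell^2$ and that $T$ is a coordinate projection.

Write $Q_y=Q\cap T^{-1}(y)$. An *extreme section* over $Y\subset T(Q)$ is a map $s:Y\to\operatorname{ext}Q$ with $T(s(y))=y$. Call $Y$ *regular* if $(Q_y)_{y\in Y}$ is a continuous family. Upper semicontinuity is automatic, so this says exactly that $T:Q\cap T^{-1}(Y)\to Y$ is open.

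The relative interior of $T(Q)$ is always regular, and so is all of $T(Q)$ if it is a polytope. Indeed, in both cases $(1-t)y+tT(Q)$ is a neighborhood of $y$ in $T(Q)$ for every $t\in(0,1)$. For any $z\in Q_y$ this neighborhood is the image of $(1-t)z+tQ$, which shrinks to $z$ as $t\to0$.

In these two cases the hypothesis of the abstract Lyapunov theorem already gives continuity.

**Theorem 8.** *If $\operatorname{fd}Q>m$, then there is a continuous extreme section over the relative interior of $T(Q)$. If in addition $T(Q)$ is a polytope, there is one over $T(Q)$.*

*Proof.* Let $W$ be the span of the coordinates of $T$, and choose $v$ by Lemma 2. The function $h(y)=\max_{Q_y}v$ is concave, so it has a supergradient $\lambda\in\mathbf R^m$ at any relative interior point $y$. This means that
$$v(z)-\langle\lambda,Tz\rangle\le h(y)-\langle\lambda,y\rangle\qquad(z\in Q),$$
with equality on $(Q_y)^v$. The functional on the left belongs to $v+W$, so it exposes a point of $Q$. Thus $(Q_y)^v$ consists of a single extreme point of $Q$. This point depends continuously on $y$ by regularity.

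If $T(Q)$ is a polytope, choose one $v$ which satisfies the conclusion of Lemma 2 for all the sets $Q\cap T^{-1}(F)$, where $F$ runs over the finitely many nonempty faces of $T(Q)$. These sets are faces of $Q$, so they have facial dimension greater than $m$. Every $y$ is in the relative interior of some $F$, and the same argument applies. ∎

With twice the facial dimension we can treat arbitrary sets $Y$ and prescribe the section on a closed subset.

**Theorem 9.** *Suppose $\operatorname{fd}Q>2m$ and let $Y\subset T(Q)$. The following are equivalent.*

*(i) $Y$ is regular.*

*(ii) Every continuous extreme section over a relatively closed, possibly empty, subset of $Y$ extends to one over $Y$.*

*(iii) Every extreme point of $Q$ in $T^{-1}(Y)$ is a value of a continuous extreme section over $Y$.*

*Proof.* By (1), $\operatorname{ext}Q_y=Q_y\cap\operatorname{ext}Q$ and $\operatorname{fd}Q_y\ge m+1$. Since $\dim Y\le m$, (i) $\Rightarrow$ (ii) follows from Theorem 4. The implication (ii) $\Rightarrow$ (iii) is the case of a one-point subset.

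(iii) $\Rightarrow$ (i). The values at $y$ of continuous sections $Y\to Q$ form a convex set containing $\operatorname{ext}Q_y$. By the Krein–Milman theorem this set is dense in $Q_y$. Hence the family of fibers is lower semicontinuous. ∎

The bound $2m$ cannot be lowered.

**Example 10.** Let
$$Q=\{(y,z,t)\in\mathbf R^m\times\mathbf R^m\times\mathbf R:|y|^2+|z|^2+t^2\le1,\ |t|\le1/2\}$$
and $T(y,z,t)=y$. The extreme points of $Q$ are those on the unit sphere, and $\operatorname{fd}Q=2m$. The set $Q$ is LNC, so $T(Q)$ is regular [2, Proposition 7 and Theorem 1].

Over the sphere $|y|=1/2$, take the extreme section $y\mapsto(y,\sqrt3\,y,0)$. Every extreme point with $|y|\le1/2$ has $z\ne0$. So for any continuous extreme extension, $y\mapsto z(y)/(2|z(y)|)$ would retract the ball $|y|\le1/2$ onto its boundary. No such extension exists.

The LNC condition now reappears, as a condition on the finite-dimensional images of $Q$. We use the characterization in [2, Theorem 1]: a compact convex subset of $\mathbf R^k$ is LNC if and only if every linear map on it is open onto its image.

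**Corollary 11.** *Suppose $\operatorname{fd}Q=\infty$. The conditions of Theorem 9 hold with $Y=T(Q)$, for every $m$ and every $T$, if and only if every finite-dimensional continuous linear image of $Q$ is LNC.*

*Proof.* Let $S$ be a continuous linear map into $\mathbf R^k$, let $\pi$ be a linear map on $\mathbf R^k$, and let $O\subset\mathbf R^k$ be open. Then
$$\pi S\big(Q\cap S^{-1}(O)\big)=\pi\big(O\cap S(Q)\big).$$
So if every $\pi S$ is open from $Q$ onto its image, then $S(Q)$ is LNC. Conversely, given $T$, the sets $Q\cap S^{-1}(O)$ with $S$ of the form $(T,T')$ are a base for the topology of $Q$. If each $S(Q)$ is LNC, the same identity shows that $T:Q\to T(Q)$ is open. ∎

When the facial dimension is infinite, all points can be made extreme at once without changing their images. Composing with the map in the next theorem does this for any continuous family of points, whatever the parameter space.

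**Theorem 12.** *Suppose $\operatorname{fd}Q=\infty$, let $Y\subset T(Q)$ be regular, and put $Q_Y=Q\cap T^{-1}(Y)$. There is a continuous map $H:Q_Y\times[0,1]\to Q_Y$ such that*
$$H(z,0)=z,\qquad T(H(z,t))=Tz,\qquad H(z,t)\in\operatorname{ext}Q\ \text{ for }t>0.$$

*Proof.* Work in $\ell^2$. Choose finite rank coordinate projections $P_k$ with $\|P_kz-z\|\le1/(k+1)$ on $Q$. Put $R_{1/k}=P_k$, and interpolate linearly to define $R_t$ for $0<t\le1$. Then $\|R_tz-z\|\le t$ on $Q$. Let
$$X=\{(Tz,R_tz,t):z\in Q_Y,\ 0<t\le1\}\subset\mathbf R^m\times\ell^2\times\mathbf R.$$
The part of $X$ where $t\ge1/k$ lies in a finite-dimensional subspace, so $X$ is a C-space.

For $x=(y,u,t)\in X$ define
$$K_x=\{w\in Q_y:\|R_tw-u\|\le t\}.$$
This is a continuous family by Lemma 1. By (1), $\operatorname{fd}K_x=\infty$ and $\operatorname{ext}K_x\subset\operatorname{ext}Q$. Let $s$ be a continuous extreme selection, and put $H(z,t)=s(Tz,R_tz,t)$ for $t>0$. The triangle inequality gives $\|H(z,t)-z\|\le3t$. So $H$ extends continuously by $H(z,0)=z$. ∎

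Example 10 concerns extension of sections. For their mere existence, one range of finite facial dimensions is not settled by Theorems 8 and 9.

**Open problem.** If $m<\operatorname{fd}Q\le2m$ and $T(Q)$ is regular, must there be a continuous extreme section over $T(Q)$?

## 5. The topology of the set of extreme points

Theorem 4 has content even for a constant family.

**Corollary 13.** *Suppose $\operatorname{fd}Q\ge n$, where $2\le n<\infty$. Then $\operatorname{ext}Q$ is $(n-2)$-connected.*

*Proof.* For $k\le n-2$, apply Theorem 4 with $X$ the $(k+1)$-ball, $A$ its boundary, and $K_x=Q$. ∎

The euclidean ball in $\mathbf R^n$ shows that this is sharp. The case $n=2$ is closely related to the work of Larman and Rogers on paths in the one-skeleton of a convex body [14].

For infinite facial dimension we can identify $\operatorname{ext}Q$ completely. We need some standard facts about the Hilbert cube $[0,1]^{\mathbf N}$, which can be found in [4, 7, 8].

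A closed subset of the cube is a *Z-set* if the identity map is a uniform limit of continuous self-maps whose ranges miss it. A *cap set* is the union of an increasing sequence of Z-sets $M_k$ with the following property. For each compact set $C$, each $j$ and each $\epsilon>0$, there is an embedding of $C$ into some $M_k$ which fixes $C\cap M_j$ pointwise and moves points by less than $\epsilon$.

(a) Every infinite-dimensional compact convex subset of $\ell^2$ is homeomorphic to the cube (Keller). Also, $(0,1)^{\mathbf N}$ is homeomorphic to $\ell^2$ (Anderson).

(b) Suppose a continuous map from a compact metric space into the cube embeds a closed subset onto a Z-set. Then it can be uniformly approximated by embeddings which agree with it on that subset.

(c) The complement of $(0,1)^{\mathbf N}$ is a cap set. The union of a cap set and countably many Z-sets is a cap set. Any cap set is carried onto any other by a homeomorphism of the cube.

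**Theorem 14.** *Let $Q$ be a metrizable compact convex set with more than one point, and suppose $\operatorname{fd}Q=\infty$. Then there is a homeomorphism of $Q$ onto $[0,1]^{\mathbf N}$ which carries $\operatorname{ext}Q$ onto $(0,1)^{\mathbf N}$. In particular, $\operatorname{ext}Q$ is homeomorphic to $\ell^2$.*

*Proof.* Regard $Q$ as a subset of $\ell^2$. It is infinite-dimensional, so it is a Hilbert cube by (a). The set $N=Q\setminus\operatorname{ext}Q$ is the union of the compact sets
$$\{(z+z')/2:z,z'\in Q,\ \|z-z'\|\ge1/k\}.$$
By Theorem 12 with $T=0$, every compact subset of $N$ is a Z-set in $Q$. In view of (c), it suffices to find a cap set inside $N$.

Translate so that $0\in N$, and let $M_k=(1-2^{-k})Q$. For $0<t<1$ the set $tQ$ is contained in $N$, and so is a Z-set in $Q$. Thus the $M_k$ are increasing Z-sets contained in $N$. By scaling, $M_j$ is also a Z-set in the Hilbert cube $M_k$ whenever $j<k$.

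Given $j$ and $\epsilon$, choose $k>j$ so large that the nearest point retraction of $Q$ onto $M_k$ moves points by less than $\epsilon/2$. This retraction fixes $M_j$. By (b) it is within $\epsilon/2$ of an embedding of $Q$ into $M_k$ which fixes $M_j$. So $\bigcup M_k$ is a cap set. ∎

The use of homothetic copies of $Q$ to build a cap set follows Bessaga and Pełczyński [4]. The new ingredient is Theorem 12, which supplies the Z-set property. Particular extreme boundaries were previously known to be copies of $\ell^2$, among them the measure algebra of $[0,1]$ [4] and the extreme boundary of the Poulsen simplex [15]. The latter example shows that infinite facial dimension is not necessary for this.

## 6. Examples

**A. Projections in von Neumann algebras.** Let $\mathcal M$ be a nonzero von Neumann algebra with separable predual and no minimal projections. Let $Q$ be the positive part of its unit ball, with the weak* topology. This is a metrizable compact convex set whose extreme points are the projections. On the projections, the weak* and strong topologies agree.

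If $a\in Q$ is not a projection, then its spectral projection $e$ for some interval $[\epsilon,1-\epsilon]$ with $\epsilon>0$ is nonzero. The space $D_Q(a)$ contains the self-adjoint part of $e\mathcal Me$, which is infinite-dimensional. So $\operatorname{fd}Q=\infty$.

The Lyapunov theorem of Akemann and Anderson [1] says that each value of a weak* continuous linear map from $Q$ to $\mathbf R^m$ is attained at a projection. We can now say much more.

**Corollary 15.** *Let $\mathcal M$ and $Q$ be as above, and let $T:\mathcal M_{sa}\to\mathbf R^m$ be linear and weak\* continuous.*

*(a) Let $Y$ be the relative interior of $T(Q)$, or any other regular set. There is a strongly continuous family of projections $(p_y)_{y\in Y}$ with $T(p_y)=y$. Any such family over a relatively closed subset of $Y$ extends to one over $Y$.*

*(b) For every $y\in T(Q)$, the set of projections $p$ with $T(p)=y$ is either a single point or, in the strong topology, homeomorphic to $\ell^2$.*

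*Proof.* Part (a) follows from Theorem 9. For (b), apply (1) and Theorem 14 to $Q_y$. ∎

If $\mathcal M$ is not abelian, some finite-dimensional image of $Q$ fails to be LNC [2, Example 36]. By Corollary 11, the extension statement in (a) then fails with $Y=T(Q)$ for some $T$.

**B. Unitary groups.** Popa and Takesaki [17] proved that the unitary group is strongly contractible for a class of $\mathrm{II}_1$ factors which includes the McDuff factors. Jekel [13] recently proved contractibility for all $\mathrm{II}_1$ factors with separable predual, using free convolution and Popa's theorem on approximately free unitaries. Theorem 14 gives a stronger conclusion by convexity alone.

**Corollary 16.** *Let $\mathcal M$ be as above and finite. Then its unitary group, with the strong topology, is homeomorphic to $\ell^2$.*

*Proof.* Let $Q$ be the whole unit ball with the weak* topology. Unitaries are extreme points, and on them the weak* and strong topologies agree.

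Let $a\in Q$ be nonunitary. Since $\mathcal M$ is finite, $a=u|a|$ for some unitary $u$. The spectral projection $e$ of $|a|$ for some interval $[0,1-\epsilon]$ with $\epsilon>0$ is nonzero. Then $a\pm\epsilon ub\in Q$ for every contraction $b\in e\mathcal Me$, so $D_Q(a)$ is infinite-dimensional. Thus $\operatorname{ext}Q$ is the unitary group and $\operatorname{fd}Q=\infty$. Theorem 14 applies. ∎

**C. Bang-bang controls.** Let $K\subset\mathbf R^r$ be a compact strictly convex body, and let $Q=L^\infty([0,1];K)$ with the weak* topology. Its extreme points are the controls with values almost everywhere in the boundary of $K$. If $f\pm g\in Q$ then $f\pm\chi_Sg\in Q$ for every measurable set $S$, so $\operatorname{fd}Q=\infty$.

All finite-dimensional weak* continuous linear images of $Q$ are LNC [2, Corollary 33]. By Corollary 11, Theorems 9 and 12 therefore apply over the whole of $T(Q)$, boundary included. For $K=[0,1]$, the existence of a continuous extreme section recovers Samet's theorem [19].

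**D. Bounded analytic functions.** Let $\Omega\subset\mathbf C^r$ be a bounded domain, and let $Q$ be the unit ball of $H^\infty(\Omega)$ with the topology of locally uniform convergence. If $f\pm g\in Q$ with $g\ne0$, then $|f|^2+|g|^2\le1$, and so $|f|+|g|^2/2\le1$. Hence $f\pm g^2h/2\in Q$ for every $h\in Q$, and $\operatorname{fd}Q=\infty$. By Theorem 14 the extreme points of $Q$ form a space homeomorphic to $\ell^2$. No description of these extreme points is needed.

---

[1] C. A. Akemann and J. Anderson, *Lyapunov Theorems for Operator Algebras*, Mem. Amer. Math. Soc. **458** (1991).

[2] C. A. Akemann, G. C. Shell and N. Weaver, Locally nonconical convexity, *J. Convex Anal.* **8** (2001), 87–108.

[3] R. D. Anderson and V. L. Klee, Convex functions and upper semi-continuous collections, *Duke Math. J.* **19** (1952), 349–357.

[4] C. Bessaga and A. Pełczyński, *Selected Topics in Infinite-Dimensional Topology*, PWN (1975).

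[5] A. Bressan, Extremal solutions of differential inclusions via Baire category: a dual approach, *J. Differential Equations* **255** (2013), 2392–2399.

[6] A. Cellina, G. Colombo and A. Fonda, A continuous version of Liapunov's convexity theorem, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **5** (1988), 23–36.

[7] T. A. Chapman, Dense sigma-compact subsets of infinite-dimensional manifolds, *Trans. Amer. Math. Soc.* **154** (1971), 399–426.

[8] T. A. Chapman, *Lectures on Hilbert Cube Manifolds*, CBMS Regional Conference Series **28**, Amer. Math. Soc. (1976).

[9] R. Engelking, *General Topology* (revised edition), Heldermann (1989).

[10] R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann (1995).

[11] V. Gutev and V. Valov, Continuous selections and C-spaces, *Proc. Amer. Math. Soc.* **130** (2002), 233–242.

[12] V. Gutev and V. Valov, Dense families of selections and finite-dimensional spaces, arXiv:math/0111254.

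[13] D. Jekel, The unitary group of a $\mathrm{II}_1$ factor is SOT-contractible, arXiv:2508.05834.

[14] D. G. Larman and C. A. Rogers, Paths in the one-skeleton of a convex body, *Mathematika* **17** (1970), 293–314.

[15] J. Lindenstrauss, G. Olsen and Y. Sternfeld, The Poulsen simplex, *Ann. Inst. Fourier* **28** (1978), 91–114.

[16] E. Michael, Continuous selections I, *Ann. of Math.* **63** (1956), 361–382.

[17] S. Popa and M. Takesaki, The topological structure of the unitary and automorphism groups of a factor, *Comm. Math. Phys.* **155** (1993), 93–101.

[18] P. Puchała, Continuous version of the Choquet integral representation theorem, arXiv:math/0405217.

[19] D. Samet, Continuous selections for vector measures, *Math. Oper. Res.* **12** (1987), 536–543.

[20] V. V. Uspenskij, A selection theorem for C-spaces, *Topology Appl.* **85** (1998), 351–374.

[21] L. Zajíček, On the points of multiplicity of monotone operators, *Comment. Math. Univ. Carolin.* **19** (1978), 179–189.
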